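# Two-sided subadditivity of Okounkov bodies for algebraic fiber spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Choi and Park proved that the limiting Okounkov body of the canonical divisor of an algebraic fiber space contains the product of the bodies of the base and of a general fiber. We enlarge this product by a pseudoeffective class on the base, and we prove a reverse inclusion involving the same class. Both inclusions hold for every smooth fiber and for all flags on the base and the fiber. When the fiber has a good minimal model, we determine exactly when the Choi–Park inclusion is an equality, and we prove a valuative subadditivity theorem with optimal fiber factor.

## 1. Introduction

We work over $\mathbb C$, and divisors are $\mathbb Q$-divisors. Let $f:X\to Y$ be a surjective morphism of smooth projective varieties with connected fibers. Let $F=f^{-1}(y)$ be the fiber over a regular value, and put $d=\dim Y\ge1$ and $r=\dim F\ge1$. Admissible flags $Y_\bullet$ centered at $y$ and $F_\bullet$ on $F$ define the fiber-type flag on $X$: first the $f^{-1}(Y_i)$, taken near $F$, then the $F_j$. The valuative and limiting Okounkov bodies $\Delta^{\rm val}$ and $\Delta^{\lim}$ always refer to these flags.

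### 1.1. Known results

For $Y$ and $F$ of general type, Kawamata [K2] proved
$$\operatorname{vol}(K_X)\ge\tbinom{d+r}{d}\operatorname{vol}(K_Y)\operatorname{vol}(K_F).$$
Choi–Jung–Park–Won [CJPW] derived this from an inclusion of Okounkov bodies. The strongest results on the bodies that I know are those of Choi–Park [CP].

* Suppose $K_Y$ and $K_F$ are pseudoeffective, $F$ is general, and the flags contain positive volume subvarieties. Then
$$\Delta^{\lim}(K_Y)\times\Delta^{\lim}(K_F)\subseteq\Delta^{\lim}(K_X).\tag{1.1}$$
If $K_F$ is big, equality implies that $f$ is birationally isotrivial, but not conversely [CP, Theorem 1.1, Example 4.1].
* If $K_Y$ is big, the valuative analogue of (1.1) holds for flags containing Nakayama subvarieties [CP, Theorem 1.2]. Both inclusions are deduced from a theorem on divisors with weakly positive direct images [CP, Theorem 1.3].
* The valuative analogue fails in general. Question 4.3 of [CP] asks whether it holds after rescaling the three bodies by positive constants.

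In 2026 OpenAI announced proofs of Iitaka subadditivity and of abundance [O1, O2]. I know these manuscripts only through the account in [Pi], and I do not use them. Those conjectures control the dimensions of the bodies, whereas the results below concern their size and shape.

### 1.2. Set-up

A prime divisor $E\subset X$ is *$f$-exceptional* if $\operatorname{codim}f(E)\ge2$. Let $U\subseteq Y$ be the set of regular values. By flattening and resolution (cf. [V1, Lemma 7.3]), we may modify $X$ and $Y$ birationally, changing nothing over $U$, so that:

**(P)** Every $f$-exceptional divisor is contracted by a birational morphism $p:X\to X_-$ to a smooth projective variety, and $p$ is an isomorphism on $f^{-1}(U)$.

Here $X_-$ is the original $X$. The modification does not change the bodies of $K_X$, $K_Y$ or $K_F$, and it is unnecessary if $f$ is equidimensional. Theorems A–C are stated on such a model, with $y\in U$.

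For a divisor $R$ on $X$, put
$$\mathcal E_k(R)=(f_*\mathcal O_X(kR))^{\vee\vee},\qquad \mu_k(R)=\frac{\det\mathcal E_k(R)}{k\operatorname{rk}\mathcal E_k(R)}.$$
Let $\mu(R)\in N^1(Y)_{\mathbb R}$ be any accumulation point of the sequence $\mu_{j!}(R)$.

Suppose $K_F$ is pseudoeffective, and fix an ample divisor $A$ on $X$. Let $\mu$ be any accumulation point of $\mu(K_{X/Y}+tA)$ as $t\to0^+$. We will show that these accumulation points exist. Their definition does not involve $y$ or the flags. If $K_{X/Y}$ is $f$-ample, Grothendieck–Riemann–Roch gives
$$\mu=\frac{f_*(K_{X/Y}^{r+1})}{(r+1)K_F^r}.$$

For a big divisor $L$ on $F$, let $\alpha(L)=\inf\{\operatorname{lct}(F,T):0\le T\sim_{\mathbb Q}L\}>0$. Put
$$\alpha_F=\sup_{t>0}\alpha(K_F+tA|_F)\in(0,\infty],\qquad c=\frac{\alpha_F}{1+\alpha_F}\in(0,1].$$
The supremum is the limit as $t\to0$, and it depends only on $F$.

### 1.3. New results

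**Theorem A.** *Assume $K_F$ is pseudoeffective. For every $y\in U$ and all flags $Y_\bullet,F_\bullet$, we have $0\in\Delta^{\lim}(\mu)$ and*
$$\Delta^{\lim}(K_Y+c\mu)\times\Delta^{\lim}(K_F)\ \subseteq\ \Delta^{\lim}(K_X)\ \subseteq\ \Delta^{\lim}\big(K_Y+(r+1)\mu\big)\times\Delta^{\lim}(K_F).$$

The left side contains the left side of (1.1), and $K_Y$ need not be pseudoeffective. Taking volumes gives a two-sided form of Kawamata's formula:
$$\operatorname{vol}(K_Y+c\mu)\operatorname{vol}(K_F)\le\frac{\operatorname{vol}(K_X)}{\binom{d+r}{d}}\le\operatorname{vol}(K_Y+(r+1)\mu)\operatorname{vol}(K_F).$$

Some of the remaining results use the following hypothesis.

**(G)** The geometric generic fiber of $f$ has a good minimal model.

It holds if $K_F$ is big [BCHM], and if $r\le3$ and $K_F$ is pseudoeffective.

Call a pseudoeffective class $\eta$ on $Y$ *negligible* if $\Delta^{\lim}(K_Y+\eta)$ is a translate of $\Delta^{\lim}(K_Y)$.

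**Theorem B.** *Assume $K_Y$ and $K_F$ are pseudoeffective. Fix any $y\in U$ and any flags.*

1. *Equality holds in (1.1) if and only if $\mu$ is negligible.*
2. *Under (G), equality holds if and only if $X$ is birational over $Y$ to a diagonal quotient $(\bar Y\times F_0)/\Gamma$ of the following kind: the finite group $\Gamma$ acts faithfully on a smooth projective variety $F_0$, and $\bar Y\to Y$ is a normal Galois $\Gamma$-cover whose reduced branch divisor $B$ is negligible.*
3. *If $Y$ is of general type, an effective divisor $B$ is negligible if and only if it is contracted on the canonical model of $Y$. For arbitrary $Y$, the equality $P_\sigma(K_Y+B)=P_\sigma(K_Y)$ of Nakayama positive parts is sufficient. It is also necessary if $Y_\bullet$ is a very general complete intersection flag.*

Thus equality holds in Kawamata's formula exactly when $f$ becomes birationally a product over a cover of the canonical model of $Y$ that is étale in codimension one. This corrects [CJPW, Theorem 1.3]; see Example 7.2.

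**Theorem C.** *Assume (G) and $\kappa(Y)\ge0$. There is an effective divisor $M$ on $Y$ with $\kappa(M)\ge\operatorname{Var}(f)$ such that the following holds for very general $y$. For a suitable $m$, a finite group $G$ acts on $\mathcal R=\bigoplus_jH^0(F,jmK_F)$ by graded automorphisms, faithfully on $\operatorname{Proj}\mathcal R$, and:*

1. *$\mathcal R^G$ is the normalization of the image of $\bigoplus_jH^0(X,jmK_X)$ in $\mathcal R$.*
2. *Let $\Delta(\mathcal R^G)\subseteq\Delta^{\rm val}(K_F)$ be the body defined by the invariant forms. For all flags,*
$$\Delta^{\rm val}(K_Y+M)\times\Delta(\mathcal R^G)\subseteq\Delta^{\rm val}(K_X)\subseteq\mathbb R^d\times\Delta(\mathcal R^G).$$
3. $\displaystyle\liminf_{j\to\infty}\frac{h^0(X,jmK_X)}{h^0(Y,jm(K_Y+M))\,h^0(F,jmK_F)}\ge\frac1{|G|}.$
4. *$G$ is trivial if $K_Y+M$ is big, for example if $\operatorname{Var}(f)=d$. It is also trivial if $K_F$ is big and $\operatorname{Bir}(F)$ is trivial.*

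The second inclusion in (2) shows that the fiber factor is optimal. In Section 7 we show that [CP, Question 4.3] has a negative answer as stated. Under (G), it has a positive answer for very general $y$ and general complete intersection flags on $F$.

Finally, we strengthen [CP, Theorem 1.3]. Define $\Delta^\circ$ like $\Delta^{\rm val}$, but allow poles along $f$-exceptional divisors. The two agree if $f$ is equidimensional, and they agree for $K_X$ under (P). Some such convention is necessary; see Example 7.4.

**Theorem D.** *Let $f$ be any algebraic fiber space and let $y$ be very general. Let $R$ be a divisor with $\kappa=\kappa(R|_F)\ge0$ such that $f_*\mathcal O_X(kR)$ is weakly positive for all sufficiently divisible $k$. For every big divisor $D$ on $Y$ and all flags,*
$$\Delta^{\rm val}(D)\times\Delta^{\rm val}(R|_F)\subseteq\Delta^\circ(R+f^*D)\subseteq\Delta^{\lim}\big(D+(\kappa+1)\mu(R)\big)\times\Delta^{\rm val}(R|_F).$$
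*The constant $\kappa+1$ is optimal.*

**Sources of the methods.** The lower inclusion in Theorem A combines Viehweg's fiber products and determinant section [V1, V2] with the iteration of Popa–Schnell [PS]. Related positivity statements involving determinants or thresholds appear in [EV, CaP, CoP]. The upper inclusion is analogous to the inequality $T\le(n+1)S$ for valuations [BJ].

## 2. Preliminaries

### 2.1. Okounkov bodies

We use the following facts from [LM, KK]; see also [CPW, §2]. The body $\Delta^{\rm val}(D)$ is the closure of the set of points $\nu(s)/k$ with $0\ne s\in H^0(kD)$. Its dimension is $\kappa(D)$. If $D$ is integral and $h^0(D)>0$, then $h^0(jD)\sim Cj^{\kappa(D)}$ with $C>0$.

The bodies $\Delta^{\lim}(\xi)$ are the fibers of a closed convex cone over $N^1_{\mathbb R}$. They are compact, and they are nonempty exactly for pseudoeffective $\xi$. In particular they are homogeneous and superadditive in $\xi$, and membership passes to limits.

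We have $\Delta^{\rm val}(D)\subseteq\Delta^{\lim}(D)$. For big $D$ the two are equal and have Euclidean volume $\operatorname{vol}(D)/n!$, where $n$ is the dimension of the variety. If $D-\xi$ is ample, then $\Delta^{\lim}(\xi)\subseteq\Delta^{\rm val}(D)$.

### 2.2. Exceptional divisors

Let $Y^\circ\subseteq Y$ be an open set, with complement of codimension at least two, over which $f$ is flat. Put $X^\circ=f^{-1}(Y^\circ)$. Sections over $X^\circ$ are the rational sections with poles only along $f$-exceptional divisors. So we may shrink $Y^\circ$ in codimension two, and $H^0(X^\circ,kR)=H^0(Y,\mathcal E_k(R))$.

**Lemma 2.1.** *Assume (P). Then $H^0(X^\circ,kK_X)=H^0(X,kK_X)$. If $N_i\to K_X$ in $N^1(X)_{\mathbb R}$, $v_i\in\Delta^\circ(N_i)$ and $v_i\to v$, then $v\in\Delta^{\lim}(K_X)$.*

*Proof.* Sections over $X^\circ$ push forward to regular sections on $X_-$ with the same valuation. This gives the first claim, and it gives $v\in\Delta^{\lim}(K_{X_-})$. Now pull back, using that $K_X-p^*K_{X_-}$ is effective and disjoint from $F$. ∎

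### 2.3. Leading coefficients

Choose coordinates at $y$ with $Y_i=\{z_1=\dots=z_i=0\}$. Expand a nonzero germ of a section of a vector bundle as $s=\sum s_az^a$. Let $\nu_Y(s)$ be the lexicographically least $a$ with $s_a\ne0$, and put $\operatorname{lc}(s)=s_a$ for this $a$. Then
$$\nu_Y(s_1\wedge\dots\wedge s_N)\ge\textstyle\sum_i\nu_Y(s_i),$$
with equality if the leading coefficients are linearly independent.

Suppose $\mathcal E_k(R)$ is locally free at $y$ with fiber $H^0(F,kR|_F)$. Expanding in coordinates adapted to the fiber-type flag gives
$$\nu_X(s)=\big(\nu_Y(s),\nu_F(\operatorname{lc}s)\big).\tag{2.1}$$
Under multiplication of sections, $\nu_Y$ is additive and $\operatorname{lc}$ is multiplicative. If $s|_F\ne0$ and $u$ is a nonzero section of a line bundle on $Y$, then
$$\nu_X(f^*u\cdot s)=\big(\nu_Y(u),\nu_F(s|_F)\big).\tag{2.2}$$

## 3. The upper inclusion and Theorem D

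Write $\hat S^b$ for the reflexive symmetric power. Say that $R$ is *positive at $y$* if, for all sufficiently divisible $k$:

* $\mathcal E_k(R)$ is locally free at $y$, with fiber $H^0(F,kR|_F)\neq0$;
* for every ample divisor $H$ on $Y$ and all sufficiently divisible $b$, the sheaf $\hat S^b\mathcal E_k(R)\otimes\mathcal O(bH)$ is generated at $y$ by global sections.

**Proposition 3.1.** *Let $R$ be positive at $y$, and put $\kappa=\kappa(R|_F)$. Then $\mu(R)$ exists and $0\in\Delta^{\lim}(\mu(R))$. For very ample $A$ on $X$ and $H$ on $Y$,*
$$\mu(R)\cdot H^{d-1}\le\frac{R\cdot A^r\cdot f^*H^{d-1}}{A^r\cdot F}.\tag{3.1}$$
*For every divisor $D$ on $Y$,*
$$\Delta^\circ(R+f^*D)\subseteq\Delta^{\lim}\big(D+(\kappa+1)\mu(R)\big)\times\Delta^{\rm val}(R|_F).$$

*Proof.* Write $\mathcal E_k=\mathcal E_k(R)$.

*Step 1: a section of the determinant.* Let $0\neq s\in H^0(X^\circ,m(R+f^*D))$. After replacing $s$ by a power, $m$ is sufficiently divisible. Put $a=\nu_Y(s)$, $s_0=\operatorname{lc}(s)$ and $V_j=H^0(F,jmR|_F)$.

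Fix $k$. Choose a basis $s_0^{j_i}v_i$ $(1\le i\le N)$ of $V_k$, with $v_i\in V_{k-j_i}$, adapted to the filtration
$$V_k\supseteq s_0V_{k-1}\supseteq\dots\supseteq s_0^kV_0.$$
Then $w:=\sum_i j_i=\sum_{j<k}\dim V_j$. Consider the multilinear map
$$\Phi:\prod_i\mathcal E_{(k-j_i)m}\to\mathcal N:=\det\mathcal E_{km}\otimes\mathcal O(wmD),\qquad(u_i)\mapsto\bigwedge_i s^{j_i}u_i.$$
By §2.3, its values have valuation at least $wa$, with equality when $u_i(y)=v_i$ for all $i$.

The power $\Phi^b$ has degree $b$ in each variable, so it defines a linear map $\bigotimes_i\hat S^b\mathcal E_{(k-j_i)m}\to\mathcal N^b$. Tensors $\bigotimes u_i^b$ generate the source near $y$. Hence all values of this map have valuation at least $bwa$, with equality on every germ whose value at $y$ is $\bigotimes v_i^b$.

After twisting each factor by $b\varepsilon H$, positivity at $y$ supplies a global section with this value. Letting $\varepsilon\to0$ gives $wa\in\Delta^{\lim}(\mathcal N)$, that is,
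$$\frac am\in\Delta^{\lim}\Big(D+\frac{k\dim V_k}{w}\,\mu_{km}(R)\Big).\tag{3.2}$$
The same argument with all $j_i=0$ needs no section $s$. It shows that $0\in\Delta^{\lim}(\mu_k(R))$ for sufficiently divisible $k$. In particular these classes are pseudoeffective.

*Step 2: boundedness.* Let $C\subset Y^\circ$ be a general complete intersection curve of class $H^{d-1}$. Put $N=\operatorname{rk}\mathcal E_k$. Take general curves $\Sigma_1,\dots,\Sigma_N\subset f^{-1}(C)$, each cut out by $r$ members of $|A|$. On a general fiber over $C$ there are points $x_i\in\Sigma_i$ that impose independent conditions on the sections of $kR$.

Let $\tilde C$ be the normalization of a component of $\Sigma_1\times_C\dots\times_C\Sigma_N$ through $(x_i)$, with maps $\sigma_i:\tilde C\to X$. Evaluation $\mathcal E_k|_{\tilde C}\to\bigoplus_i\sigma_i^*\mathcal O(kR)$ is generically bijective. Comparing degrees gives (3.1) for $\mu_k(R)$. Pseudoeffective classes of bounded degree form a compact set, so all the claims about $\mu(R)$ follow.

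*Step 3: the limit.* Since $\dim V_j\sim Cj^\kappa$, we have $k\dim V_k/w\to\kappa+1$. In (3.2), let $km$ run through the subsequence defining $\mu(R)$, and apply (2.1). ∎

**Proof of Theorem D.** The hypothesis makes $R$ positive at very general $y$, so Proposition 3.1 gives the upper inclusion.

Let $H$ be ample and $\varepsilon>0$ rational. By positivity at $y$ and the maps $\hat S^b\mathcal E_k\to\mathcal E_{kb}$, every $s\in H^0(F,kR|_F)$ has a power that extends over $X^\circ$ as a section of a multiple of $R+\varepsilon f^*H$. By (2.2),
$$\Delta^{\rm val}(D-\varepsilon H)\times\Delta^{\rm val}(R|_F)\subseteq\Delta^\circ(R+f^*D).$$
Okounkov bodies vary continuously on the big cone, so we may let $\varepsilon\to0$. Optimality is shown in Example 7.3. ∎

## 4. An extension theorem and Theorem A

In this section $K_F$ is pseudoeffective. Let $A$ be any ample divisor on $X$, and put $L=K_{X/Y}+A$. We use Nadel vanishing and the restriction theorem for multiplier ideals [L, Chapter 9], together with three further results.

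* **Twisted invariance of plurigenera** (Siu; see [Pa]). If $kA$ is integral, then $\mathcal E_k(L)$ is locally free over $U$ and commutes with base change there.
* **Finite generation** [BCHM]. The section ring of $L|_F$ is finitely generated.
* **Thresholds on products** ([V3, §5.4], [KP, §8]). Suppose $(F,\lambda T)$ is klt for every $T$ in a complete linear system $|N|$. Then $(F^n,\lambda T')$ is klt for every $T'\in|\sum_i\mathrm{pr}_i^*N|$.

**Proposition 4.1.** *Suppose $mA$ is integral and $N=h^0(F,mL|_F)>0$. Let $0\le\gamma<\alpha(L|_F)$ be rational, and let $H$ be an ample divisor on $Y$. For all sufficiently divisible $k$, the restriction map*
$$H^0\Big(X^\circ,\ k\Big(L+f^*\big(H-\tfrac{\gamma}{1+\gamma}\mu_m(L)\big)\Big)\Big)\to H^0(F,kL|_F)$$
*is surjective.*

*Proof.* Write $\mathcal E_k=\mathcal E_k(L)$ and $\mu_m=\mu_m(L)$. Choose $Y^\circ\supseteq U$ on which $\mathcal E_m$ is locally free. Fix $\ell>1+\gamma$ such that $\ell A$ is integral and $\bigoplus_jH^0(F,j\ell L|_F)$ is generated in degree one. Put $\beta=\ell-1-\gamma$.

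Call a divisor $\xi$ on $Y$ *good* if $H^0(X^\circ,k(L+f^*\xi))\to H^0(F,kL|_F)$ is onto for some multiple $k$ of $\ell$ with $k\xi$ integral. It is then onto for all multiples of $k$. Sufficiently ample divisors are good, and adding an ample divisor preserves goodness.

**Claim.** If $\xi$ is good and $\zeta=\beta\xi-\gamma\mu_m$, then $\zeta/\ell+\varepsilon H$ is good for every rational $\varepsilon>0$.

The claim implies the proposition. Indeed, for $\xi=-\frac\gamma{1+\gamma}\mu_m+uH$ we have
$$\zeta/\ell=-\tfrac\gamma{1+\gamma}\mu_m+\tfrac\beta\ell\,uH.$$
Since $\beta/\ell<1$, the infimum of the $u>0$ for which $\xi$ is good is zero.

*Fiber powers.* Let $n$ be a multiple of $N$ with $n\zeta$ integral. The $n$-fold fiber product $X^n$ of $X^\circ$ over $Y^\circ$ is flat over $Y^\circ$, integral and Gorenstein. Let $Z$ be a resolution of its closure in $X\times\dots\times X$, chosen to be an isomorphism over $U$.

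Let $g:Z\to Y$ be the projection and $Z^\circ=g^{-1}(Y^\circ)$. For a divisor $T$ on $X$, let $T^{(n)}$ be the sum of its $n$ pullbacks. Then $A^{(n)}$ is nef and big on $Z$.

*The determinant divisor.* Let $e_1,\dots,e_N$ be a local frame of $\mathcal E_m$. Form $\det(e_i(x_j))$ on each of $n/N$ blocks of $N$ factors, and multiply these determinants. The closure of the zero divisor is an effective divisor $W$ on $Z$, not containing $F^n$, with
$$W\sim_{\mathbb Q}m\big(L^{(n)}-ng^*\mu_m\big)\quad\text{on }Z^\circ.$$
By the result on products, $(F^n,\frac\gamma mW|_{F^n})$ is klt. By the restriction theorem, $(Z,\frac\gamma mW)$ is klt near $F^n$.

*A linear system.* Let $k$ witness that $\xi$ is good. The products $s_1\boxtimes\dots\boxtimes s_n$, with $s_i\in H^0(X^\circ,k(L+f^*\xi))$, extend to sections of an integral divisor $Q$ on $Z$ that equals $k(L^{(n)}+ng^*\xi)$ on $Z^\circ$. Let $\mathfrak b$ be their base ideal.

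*Vanishing.* The divisor $P_0=A^{(n)}+(\ell-1)L^{(n)}+ng^*\zeta$ is integral. On $Z^\circ$ it is $\mathbb Q$-linearly equivalent to $A^{(n)}+\frac\gamma mW+\frac\beta kQ$. Adding to $P_0$ a large integral divisor supported outside $Z^\circ$, we obtain an integral divisor
$$P\sim_{\mathbb Q}A^{(n)}+\tfrac\gamma mW+\tfrac\beta kQ+\Theta,$$
where $\Theta\ge0$ is supported outside $Z^\circ$. Put
$$\mathcal J=\mathcal J\big((Z,\tfrac\gamma mW+\Theta);\mathfrak b^{\beta/k}\big),\qquad \mathcal G=g_*\big(\mathcal O(K_Z+P)\otimes\mathcal J\big).$$
Fix a very ample divisor $H_0$ on $Y$. The relative and global forms of Nadel vanishing give $H^i(Y,\mathcal G(jH_0))=0$ for $i>0$ and $j\ge0$. So $\mathcal G(dH_0)$ is $0$-regular, hence globally generated.

*The multiplier ideal imposes no condition near $y$.* Over $U$ we have $K_Z+P=\ell L^{(n)}+g^*(K_Y+n\zeta)$. Let $\sigma=\sigma_1\boxtimes\dots\boxtimes\sigma_n$, where the $\sigma_i$ are germs of $\mathcal E_\ell$ at $y$.

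By Nakayama's lemma, the sections used to define $\mathfrak b$ generate $\mathcal E_k(k\xi)^{\otimes n}$ at $y$. Hence $\sigma^{k/\ell}\in\mathfrak b$ near $F^n$. Since $\beta\le\ell$ and $(Z,\frac\gamma mW)$ is klt there, $\sigma\in\mathcal J$. Thus $\mathcal G\cong\mathcal E_\ell^{\otimes n}$ near $y$.

*Restriction to the diagonal.* It follows that every element of $H^0(F,\ell L|_F)^{\otimes n}$ extends to a section of $K_Z+P+dg^*H_0$. The trace map for $Z^\circ\to X^n$ is an isomorphism over $U$. It turns this section into a section of
$$\ell L^{(n)}+g^*(K_Y+dH_0+n\zeta)$$
on $X^n$. Restrict to the diagonal $X^\circ\subset X^n$. The multiplication map $H^0(F,\ell L|_F)^{\otimes n}\to H^0(F,n\ell L|_F)$ is onto, so $\zeta/\ell+(K_Y+dH_0)/(n\ell)$ is good. Taking $n$ large proves the claim. ∎

**Proof of Theorem A.** Put $L_t=K_{X/Y}+tA$ for rational $t>0$. Choose $H$ ample and so small that $tA-f^*H$ is ample. Apply Proposition 4.1 to this ample divisor with $\gamma=0$. It shows that $\mathcal E_k(L_t)$ is generated at $y$ by global sections for sufficiently divisible $k$. So $L_t$ is positive at $y$.

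By Proposition 3.1, the classes $\mu(L_t)$ exist, are pseudoeffective, and stay bounded as $t\to0$. Hence $\mu$ exists and $0\in\Delta^{\lim}(\mu)$. Since $L_t|_F$ is big, the same proposition gives
$$\Delta^{\lim}(K_X)\subseteq\Delta^\circ(L_t+f^*K_Y)\subseteq\Delta^{\lim}\big(K_Y+(r+1)\mu(L_t)\big)\times\Delta^{\lim}(L_t|_F).$$
Letting $t\to0$ along the sequence defining $\mu$ proves the upper inclusion.

Now let $a\in\Delta^{\lim}(K_Y+c\mu)$ and $b\in\Delta^{\lim}(K_F)$. Fix an ample $H$ and a rational $\varepsilon>0$. Choose successively $\gamma<\alpha_F$, then $t<\varepsilon$ with $\gamma<\alpha(L_t|_F)$, then $m$. We can make these choices so that $\lambda=\frac\gamma{1+\gamma}\mu_m(L_t)$ is as close to $c\mu$ as we wish. In particular we may assume that $\lambda+\varepsilon H-c\mu$ is ample. Then
$$a\in\Delta^{\rm val}(K_Y+\lambda+\varepsilon H),\qquad b\in\Delta^{\rm val}(L_t|_F).$$
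By Proposition 4.1, sections of divisible multiples of $L_t|_F$ extend over $X^\circ$ to sections of multiples of $L_t+f^*(\varepsilon H-\lambda)$. By (2.2),
$$(a,b)\in\Delta^\circ(K_X+tA+2\varepsilon f^*H).$$
Let $\varepsilon\to0$ and apply Lemma 2.1. ∎

## 5. The valuative theorem

We use two known results.

* **Bigness** ([K1, Theorem 1.1] with [V2, Theorem 3.5]). If a fiber space $f_0:X_0\to Y_0$ satisfies (G) and has maximal variation, then $f_{0*}\omega_{X_0/Y_0}^m$ is big for sufficiently divisible $m$. This means that, for an ample Cartier divisor $H_0$, some $\hat S^b(f_{0*}\omega^m_{X_0/Y_0})(-H_0)$ is generically generated by global sections.
* **Weak semistable reduction** [AK, Theorem 0.3, Lemmas 6.1 and 6.2]. After an alteration of the base and a modification, a fiber space becomes weakly semistable. It is then flat over a smooth base, and its total space has Gorenstein canonical singularities. These properties persist under base change to a smooth variety on which the toroidal boundary pulls back to a normal crossing divisor.

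**Proposition 5.1.** *Assume (G). There are an effective divisor $M$ on $Y$ with $\kappa(M)\ge\operatorname{Var}(f)$, and a finite Galois cover $\tau:\bar Y\to Y$, with the following property. Let $\pi:\bar X\to X^\circ$ be the normalization of $X^\circ\times_Y\bar Y$. For very general $y$, every $\bar y\in\tau^{-1}(y)$ and sufficiently divisible $k$, restriction to the fiber over $\bar y$ is a surjection*
$$H^0\big(\bar X,k\pi^*(K_{X/Y}-f^*M)\big)\to H^0(F,kK_F).$$

*Proof.* By the definition of variation and weak semistable reduction, there are a finite Galois cover $\bar Y\to Y$ with group $\Gamma$, a dominant map $\rho:\bar Y\dashrightarrow Y_0$, and a weakly semistable $f_0:X_0\to Y_0$, such that
$$\dim Y_0=\operatorname{Var}(f_0)=\operatorname{Var}(f)$$
and the generic fibers of $f$ and $f_0$ become birational over $\mathbb C(\bar Y)$. By specialization, $f_0$ satisfies (G).

Choose a resolution of $\bar Y$ on which $\rho$ is a morphism and the boundary pulls back to a normal crossing divisor. After shrinking $Y^\circ$, the set $\bar Y^\circ=\tau^{-1}(Y^\circ)$ is open in this resolution. So $X'=X_0\times_{Y_0}\bar Y^\circ$ has canonical singularities, and $K_{X'/\bar Y^\circ}$ is the pullback of $K_{X_0/Y_0}$.

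Take $m$ so divisible that the $m$-th Veronese subring of the canonical ring of the generic fiber is generated in degree one. Let $H_0$ be an effective ample Cartier divisor on $Y_0$, with $H_0=0$ if $Y_0$ is a point. The direct images $f_{0*}\omega_{X_0/Y_0}^k$ are reflexive by flatness. So, by bigness and multiplication of sections, we may replace $m$ by a multiple such that sections of $mK_{X_0/Y_0}-f_0^*H_0$ restrict onto the $m$-canonical forms of a general fiber.

Pull these sections back to $X'$. Since $X'$ is canonical, they are also regular on the birational model $\bar X$. Moreover $K_{\bar X/\bar Y^\circ}\le\pi^*K_{X/Y}$, the difference being the conductor of the normalization.

Write $\bar f:\bar X\to\bar Y^\circ$ for the projection and $M'=\rho^*H_0$. We have shown that sections of $m\pi^*K_{X/Y}-\bar f^*M'$ restrict onto $H^0(F,mK_F)$. The same holds for each $\Gamma$-conjugate of $M'$, and the conjugates sum to $\tau^*\tau_*M'$. Multiplying sections gives the required surjectivity with
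$$M=\frac{\tau_*M'}{m|\Gamma|}.$$
Finally, $\kappa(M)=\kappa(\tau^*M)\ge\dim Y_0$. ∎

Taking norms shows that a multiple of $K_{X/Y}-f^*M$ has a section over $X^\circ$ that is nonzero on $F$.

**Proof of Theorem C.** Put $D=K_Y+M$. Choose $m$ so divisible that:

* $\mathcal R$ is generated in degree one;
* Proposition 5.1 holds for $k=m$;
* there is $\theta\in H^0(Y,mD)$ with $\theta(y)\ne0$;
* some section of $mK_X$ is nonzero on $F$.

Let $S$ and $T$ be the images in $\mathcal R$ of
$$\bigoplus_jH^0(X^\circ,jmK_X)\qquad\text{and}\qquad\bigoplus_jH^0(X^\circ,jm(K_X-f^*D)),$$
respectively. Multiplication by powers of $\theta$ shows that $T\subseteq S$.

(1) By Proposition 5.1 and multiplication by $\theta$, restriction to the fiber over $\bar y$ maps $\mathcal A=\bigoplus_jH^0(\bar X,jm\pi^*K_X)$ onto $\mathcal R$. Its kernel is a homogeneous prime $\mathfrak p$, and the image of $\mathcal A^\Gamma$ is $S$.

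By the theory of decomposition groups [Bo, Ch. V, §2, no. 2, Theorem 2], the extension $\operatorname{Frac}\mathcal R/\operatorname{Frac}S$ is normal, and the stabilizer of $\mathfrak p$ in $\Gamma$ surjects onto its automorphism group $G$. In characteristic zero the extension is Galois. So $G$ acts on $\mathcal R$ by graded automorphisms, and $S\subseteq\mathcal R^G$ have the same fraction field. Since $S_1\ne0$, the action on $\operatorname{Proj}\mathcal R$ is faithful.

The ring $\bigoplus_jH^0(\bar X,jm\pi^*(K_X-f^*D))$ also surjects onto $\mathcal R$, and it is integral over its $\Gamma$-invariants. Hence $\mathcal R$ is integral, and therefore finite, over $T$. By the Artin–Tate lemma $T$ is Noetherian, so $S$ and $\mathcal R^G$ are finite $T$-modules. The ring $\mathcal R^G$ is normal, so (1) follows from Lemma 2.1.

(2) Choose a nonzero homogeneous $\delta\in S_e$ with $\delta\mathcal R^G\subseteq S$. Take $e$ so large that $S$ is generated as a $T$-module in degrees at most $e$. Lift module generators and their coefficients to $X^\circ$, and multiply by suitable powers of $\theta$. This shows:

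$(*)$ For $j\ge e$, every element of $S_j$ extends to a section of $jmK_X-(j-e)mf^*D$ over $X^\circ$.

Let $u\in H^0(Y,imD)$ and $s\in\mathcal R^G_i$ be nonzero. Extend $\delta s^n$ by $(*)$, and multiply by $f^*u^n$. We obtain a section of $(ni+e)mK_X$ with valuation
$$\big(n\nu_Y(u),\ n\nu_F(s)+\nu_F(\delta)\big).$$
Letting $n\to\infty$ gives the first inclusion.

For very general $y$ and every $j$, the subsheaf of $f_*\mathcal O(jmK_X)$ generated by global sections is a subbundle near $y$, with fiber $S_j$. So the leading coefficient of every global section lies in $S\subseteq\mathcal R^G$. Now (2.1) gives the second inclusion.

(3) By $(*)$ and (2.2), counting distinct valuations gives
$$h^0(X,jmK_X)\ge h^0(Y,(j-e)mD)\,\dim S_j.$$
By §2.1, $h^0((j-e)mD)/h^0(jmD)\to1$. Also $\dim\mathcal R_j/\dim S_j\to|G|$, because $\mathcal R$ is a finite graded $S$-module of rank $|G|$ and $S_1\ne0$.

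(4) If $D$ is big, sections of a multiple of $\tau^*D$ separate the points of $\tau^{-1}(y)$. Multiplying them by the sections of Proposition 5.1 shows that these points define distinct primes of $\mathcal A$. So the stabilizer of $\mathfrak p$ is trivial. If $K_F$ is big, then $G\subseteq\operatorname{Aut}(\operatorname{Proj}\mathcal R)=\operatorname{Bir}(F)$. ∎

## 6. The equality case

### 6.1. Isotrivial fiber spaces

We first record a description of birationally isotrivial fiber spaces, with a proof for completeness.

**Lemma 6.1.** *Suppose $\operatorname{Var}(f)=0$ and $\kappa(F)\ge0$. Then $X$ is birational over $Y$ to $(\bar Y\times F_0)/\Gamma$, where $\bar Y\to Y$ is a finite Galois $\Gamma$-cover and $\Gamma$ acts faithfully on a smooth projective variety $F_0$.*

*Proof.* Let $K=\mathbb C(Y)$. Choose a complex variety $F_0$ and a birational map $\psi:(F_0)_{\bar K}\dashrightarrow X_{\bar K}$. The variety $F_0$ is not uniruled. By Hanamura [Ha, §2], we may choose it so that its reduced scheme of birational automorphisms is a group scheme, locally of finite type, whose identity component is an abelian variety $J$.

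The Galois cocycle $c_\sigma=\psi^{-1}\circ{}^\sigma\psi$ can therefore be written as $a_\sigma b_\sigma$, with $a_\sigma\in J(\bar K)$ and $b_\sigma\in\operatorname{Bir}(F_0)$. The classes of the $a_\sigma$ form a continuous cocycle in $J(\bar K)/J(\mathbb C)$ for the action $\sigma*a=b_\sigma\,{}^\sigma a\,b_\sigma^{-1}$.

This quotient is uniquely divisible, so its first Galois cohomology vanishes. Hence $a_\sigma\equiv a-\sigma*a$ for some $a\in J(\bar K)$. After replacing $\psi$ by $\psi\circ a$, every $c_\sigma$ lies in $\operatorname{Bir}(F_0)$.

Then $\sigma\mapsto c_\sigma$ is a continuous homomorphism with finite image $\Gamma$. Its kernel defines $\bar Y$, and $\psi$ descends to the required birational map. Finally, replace $F_0$ by a smooth projective model on which $\Gamma$ acts regularly. ∎

**Lemma 6.2.** *Let $X$ be birational over $Y$ to a quotient as in Lemma 6.1, with $\kappa(F_0)\ge0$. Let $B$ be the reduced branch divisor of $\tau:\bar Y\to Y$.*

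1. *For some $\varepsilon>0$, a multiple of $K_{X/Y}-\varepsilon f^*B$ has a nonzero section over $X^\circ$.*
2. *The class $B-c\mu$ is pseudoeffective.*

*Proof.* (1) A nonzero $s\in H^0(F_0,kK_{F_0})^\Gamma$ defines a rational section of $kK_{X/Y}$ that is regular on the generic fiber. Let $E\subset X$ be a prime divisor dominating a prime divisor $P\subset Y$. It suffices to show that $\operatorname{ord}_Es\ge0$, with strict inequality if $P\subset B$.

Take coordinates at a general point of $P$ with $P=\{z_1=0\}$. Put $b=\operatorname{ord}_E(f^*z_1)$ and
$$\Omega=s\otimes\Big(\frac{dz_1}{z_1}\wedge dz_2\wedge\dots\wedge dz_d\Big)^{\otimes k}.$$
Let $E'$ be a prime divisor over $V=\bar Y\times F_0$ lying above $E$, with ramification index $e$. It dominates a prime divisor $\bar P\subset\bar Y$. Put $\Pi=\bar P\times F_0$.

Over the generic point of $\bar P$, both $V$ and $\Pi$ are smooth, and $\Omega$ is a regular section of $k(K_V+\Pi)$. Therefore
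$$e\Big(\frac{\operatorname{ord}_Es}{k}-b+1\Big)=\frac{\operatorname{ord}_{E'}\Omega}{k}+1\ \ge\ A_{(V,\Pi)}(E')\ \ge\ 0,$$
where $A_{(V,\Pi)}$ is the log discrepancy. It vanishes only for $E'=\Pi$. Thus $\operatorname{ord}_Es\ge k(b-1)\ge0$, and the first inequality is strict unless $E'=\Pi$.

If $E'=\Pi$, then $e=1$, because $\Gamma$ acts faithfully on $F_0$. So $b$ is the ramification index of $\bar P$ over $P$, which is at least $2$ when $P\subset B$.

(2) By Proposition 4.1 there are divisors $N_i\to K_{X/Y}-cf^*\mu$ with multiples having nonzero sections $s_i$ over $X^\circ$. The generically finite map $\phi:V\dashrightarrow X$ is defined in codimension one.

Restrict $\phi$ to $\bar Y\times\{x\}$ for very general $x\in F_0$. After shrinking $Y^\circ$ in codimension two, $\bar Y^\circ=\tau^{-1}(Y^\circ)$ is smooth and we obtain a morphism $\sigma:\bar Y^\circ\to X^\circ$. It satisfies $f\sigma=\tau$ and $\sigma^*s_i\ne0$ for all $i$.

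Restricting the ramification formula for $\phi$ shows that $K_{\bar Y^\circ}-\sigma^*K_X$ is linearly equivalent to an effective divisor. Also $K_{\bar Y^\circ}-\tau^*K_Y\le\tau^*B$. Apply the linear map $\tau_*\sigma^*:N^1(X)_{\mathbb R}\to N^1(Y)_{\mathbb R}$, defined using a resolution of the graph of $\sigma$. We find that both
$$|\Gamma|B-\tau_*\sigma^*K_{X/Y}\qquad\text{and}\qquad\tau_*\sigma^*K_{X/Y}-|\Gamma|c\mu$$
are pseudoeffective. Add them. ∎

### 6.2. Proof of Theorem B

Let $\eta$ be pseudoeffective. For $u\geq 0$, the body $\Delta^{\lim}(K_Y+u\eta)$ contains $\Delta^{\lim}(K_Y)+u\Delta^{\lim}(\eta)$. Its width in each direction is a concave nondecreasing function of $u$. Nested compact convex sets with the same widths are equal. Consequently:

* $\eta$ is negligible as soon as a translate of $\Delta^{\lim}(K_Y+\eta)$ lies in $\Delta^{\lim}(K_Y)$.
* If $\eta$ is negligible, so is every positive multiple of $\eta$. So is every pseudoeffective $\eta'$ with $\eta-\eta'$ pseudoeffective.
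* If $\eta$ is negligible, then $\Delta^{\lim}(\eta)$ is a point.

(1) If equality holds in (1.1), the lower inclusion of Theorem A makes $c\mu$, and hence $\mu$, negligible. Conversely, suppose $\mu$ is negligible. Then $\Delta^{\lim}(K_Y+(r+1)\mu)$ is a translate of $\Delta^{\lim}(K_Y)$. It also contains $\Delta^{\lim}(K_Y)$, since $0\in\Delta^{\lim}(\mu)$. So the two bodies are equal, and the upper inclusion of Theorem A gives equality in (1.1).

(2) Suppose equality holds. Let $N$ be an effective divisor on $Y$ such that a multiple of $K_{X/Y}-f^*N$ has a nonzero section over $X^\circ$. Multiply powers of this section by sections of multiples of $K_Y+N+\varepsilon H$, with $H$ ample, and let $\varepsilon\to0$. By Lemma 2.1, a translate of $\Delta^{\lim}(K_Y+N)\times\{0\}$ lies in $\Delta^{\lim}(K_X)$. Projecting to $\mathbb R^d$ shows that $N$ is negligible.

Apply this to the divisor $M$ of Proposition 5.1. We get
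$$\operatorname{Var}(f)\le\kappa(M)\le\dim\Delta^{\lim}(M)=0.$$
Lemma 6.1 gives the quotient. By Lemma 6.2(1), the same argument applies to $N=\varepsilon B$, so $B$ is negligible.

Conversely, if $B$ is negligible, then so is $\mu$, by Lemma 6.2(2). Now apply (1).

(3) Suppose $K_Y$ is big. Then $B$ is negligible exactly when $\operatorname{vol}(K_Y+B)=\operatorname{vol}(K_Y)$. By [FKL, Theorem B], this holds exactly when $\operatorname{Supp}B$ lies in the augmented base locus of $K_Y$. The prime divisors in that locus are those contracted on the canonical model.

In general, $\Delta^{\lim}(D)$ is a translate of $\Delta^{\lim}(P_\sigma(D))$; see [CPW, §2]. This gives sufficiency.

Now take a very general complete intersection flag. For big $D$, Jow [J, Theorem B and Corollary 3.3] shows that the body of $D$ meets the last coordinate axis in a segment of length $P_\sigma(D)\cdot Y_{d-1}$. By a limit, the same holds for $\Delta^{\lim}(D)$ with $D$ pseudoeffective.

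If $B$ is negligible, the bodies of $K_Y$ and $K_Y+B$ are equal, since $y\notin B$. So the effective divisor $P_\sigma(K_Y+B)-P_\sigma(K_Y)$ has degree zero on $Y_{d-1}$, and therefore vanishes. ∎

## 7. The question of Choi and Park, and examples

Question 4.3 of [CP] concerns effective $K_Y$ and $K_F$, and flags that contain Nakayama subvarieties and have general centers. It asks for $\alpha,\beta,\gamma>0$ with
$$\alpha\Delta^{\rm val}(K_X)\supseteq\beta\Delta^{\rm val}(K_Y)\times\gamma\Delta^{\rm val}(K_F).\tag{7.1}$$

**Proposition 7.1.** *(a) In the setting of Theorem C, let $Y_\bullet$ be arbitrary and let $F_\bullet$ be cut out by general very ample divisors. Then (7.1) holds with $\alpha=\beta=1$ and some $\gamma>0$.*

*(b) There are a smooth fibration with $K_X$ semiample, and flags as in the question, for which (7.1) fails for all $\alpha,\beta,\gamma>0$.*

*Proof.* (a) Put $\kappa=\kappa(F)$ and consider $\phi:F\dashrightarrow\operatorname{Proj}\mathcal R^G$. The center $x$ of the flag is a general point of each $F_i$. So $x$ lies outside the base locus, and $\phi|_{F_{r-\kappa}}$ is étale at $x$. For the same reason, the images of the $F_i$ with $i\ge r-\kappa$ are smooth at $\phi(x)$. They therefore form an admissible flag.

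Write local coordinates adapted to this flag as quotients of elements of $\mathcal R^G$, with denominators nonzero at $x$. The valuations of the denominators and numerators show that $\Delta(\mathcal R^G)$ contains a small standard simplex of $\{0\}^{r-\kappa}\times\mathbb R^\kappa_{\ge0}$.

No nonzero pluricanonical form vanishes on $F_{r-\kappa}$, so $\Delta^{\rm val}(K_F)$ is a bounded subset of the same orthant. Hence $\gamma\Delta^{\rm val}(K_F)\subseteq\Delta(\mathcal R^G)$ for small $\gamma>0$. Since $y\notin\operatorname{Supp}M$, Theorem C(2) gives (7.1).

(b) Let $F=C_1\times C_2\times C_3$ be a product of curves of genus at least two. Let $\iota$ act on $F$ through a nontrivial involution of $C_1$, and on an elliptic curve $E$ by a translation of order two. Put $X=(E\times F)/\iota$ and $Y=E/\iota$. Then
$$H^0(X,kK_X)=H^0(F,kK_F)^\iota .$$

Let $C=\{p\}\times\{q\}\times C_3$ with $\iota p\ne p$. Such curves pass through every general point of $F$. A general surface $\Sigma$ of high degree containing the smooth curve $C\sqcup\iota C$ is smooth, irreducible and not $\iota$-invariant. Take the flag $F\supset\Sigma\supset C\ni x$, with any $x\in C$. The Nakayama subvarieties are $F$ and $\{y\}$, so the hypotheses of the question hold.

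An invariant form that vanishes to order $a$ along $\Sigma$ also vanishes to order $a$ along $\iota\Sigma$, which contains $C$. Hence
$$\Delta^{\rm val}(K_X)\subseteq\{0\}\times\{(v_1,v_2,v_3):v_2\ge v_1\}.$$
But $K_F$ is ample, so $\Delta^{\rm val}(K_F)$ contains $(\varepsilon,0,0)$ for small $\varepsilon>0$. No rescaling gives (7.1). ∎

In particular, abundance does not imply (7.1) for all the flags allowed in the question, contrary to the closing remark of [CP]. The same construction with a cyclic group $G$ of any order shows that the constant $1/|G|$ in Theorem C(3) is attained.

**Example 7.2 (isotriviality does not imply equality).** Let $\bar Y\to Y$ be a double cover of a curve of genus $g\ge2$, branched at $b>0$ points. Let $F_0$ be a curve of genus three with a free involution. The surface $X=(\bar Y\times F_0)/(\mathbb Z/2)$ is smooth, has ample canonical class, and is isotrivial over $Y$. However,
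$$K_X^2=16(g-1)+4b>16(g-1)=2\deg K_Y\deg K_{F_0}.$$
So the implication from birational isotriviality to equality in [CJPW, Theorem 1.3] needs the condition on the branch divisor given in Theorem B.

**Example 7.3 (sharpness in Theorem D).** Let $H$ be an ample Cartier divisor on $Y$. Take $X=\mathbb P(\mathcal O_Y^{\oplus r}\oplus\mathcal O_Y(H))$ and $R=\mathcal O(1)$. Then $\kappa=r$ and $\mu(R)=H/(r+1)$. The divisor $R-f^*H$ has a section that is nonzero on $F$. So the projection of $\Delta^{\rm val}(R+f^*D)$ to $\mathbb R^d$ contains the body of $D+H=D+(r+1)\mu(R)$. Comparing volumes shows that no smaller constant works.

**Example 7.4 (exceptional divisors).** Let $X$ be the blow-up of a point of $\mathbb P^2\times\mathbb P^1$, with exceptional divisor $E$. Let $Y=\mathbb P^2$ and $R=-2E$. Each $f_*\mathcal O(kR)$ has trivial double dual, so it is weakly positive, and $R|_F=0$. If $H$ is a line, no multiple of $R+f^*H$ is effective. So Theorem D needs $\Delta^\circ$ in place of $\Delta^{\rm val}$ when there are $f$-exceptional divisors. The same qualification is needed in [CP, Theorem 1.3]. By Lemma 2.1, it does not affect the applications to canonical divisors.
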